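# The Duan–Wang degree criteria from the Hurewicz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Wang determined which cohomology homomorphisms are induced by maps of degree $k$ between $(n-1)$-connected $2n$-manifolds, and from an arbitrary 4-manifold to a simply connected one. We deduce both criteria from one consequence of the relative Hurewicz theorem, by mapping the source into a product. The proof uses no framed bordism, Hilton–Milnor theorem, Hopf invariants, surgery or Freedman theory. We also show that the count of homotopy classes appended to their Theorem 1 is false, and we prove the correct count.

## 1. Statements and background

Throughout, $n\ge2$, manifolds are closed, connected and oriented, and coefficients are integral. For classes $\xi,\xi'\in H^n(M)$ on a $2n$-manifold, put $\xi\cdot\xi'=\langle \xi\smile\xi',[M]\rangle$. Composition of maps is often written as juxtaposition.

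Let $L$ be an $(n-1)$-connected $2n$-manifold with a presentation
$$L\simeq W\cup_h e^{2n},\qquad W=\bigvee_{r=1}^l S^n .$$
We identify $L$ with this complex and orient the top cell by $[L]$. Let $\iota_r:S^n\to W$ and $\rho_r:W\to S^n$ be the inclusions and projections. Let $\beta_1,\dots,\beta_l\in H^n(L)$ be dual to the spheres, and put
$$B=(b_{rs})=(\beta_r\cdot\beta_s),\qquad u_r=\rho_rh\in\pi_{2n-1}(S^n).$$
If $M$ is also $(n-1)$-connected, write $M\simeq V\cup_g e^{2n}$ with $V=\bigvee_{v=1}^mS^n$. Define $\alpha_v\in H^n(M)$, $A=(a_{vw})$ and $t_v\in\pi_{2n-1}(S^n)$ in the same way. The matrices $A$ and $B$ are the linking matrices of [DW2]; see §2.5.

The Whitehead product $[\iota_1,\iota_2]$ is the attaching map of the top cell of $S^n\times S^n$. That cell is oriented so that the product of the two standard cohomology generators takes the value $1$ on it. Put $\omega=[\mathrm{id},\mathrm{id}]\in\pi_{2n-1}(S^n)$.

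**Theorem A** ([DW2, Theorem 1]). *Let $M$ and $L$ be $(n-1)$-connected $2n$-manifolds, let $k\in\mathbb Z$, and let $P=(p_{vr})$ be an integer $m\times l$ matrix. There is a map $f:M\to L$ of degree $k$ with $f^*\beta_r=\sum_vp_{vr}\alpha_v$ for all $r$ if and only if $P^{T}AP=kB$ and, for every $r$,*
$$ku_r=\sum_vp_{vr}t_v+\Big(\sum_v\binom{p_{vr}}2a_{vv}+\sum_{v<w}p_{vr}p_{wr}a_{vw}\Big)\omega. \tag{1}$$

**Theorem B** ([DW2, Theorem 3]). *Let $M$ be any 4-manifold and $L$ a simply connected 4-manifold. A homomorphism $\psi:H^2(L)\to H^2(M)$ is induced by a map of degree $k$ if and only if $\psi\xi\cdot\psi\xi'=k\,(\xi\cdot\xi')$ for all $\xi,\xi'$. In bases modulo torsion, this condition is $P^TAP=kB$. A map of degree one exists if and only if the intersection form of $L$ is isomorphic to an orthogonal summand of that of $M$.*

### Previous proofs

Duan and Wang proved Theorem A by algebraic topology in [DW1], and gave a more elementary proof in [DW2]. The latter uses the Pontrjagin–Thom construction, an addition formula for linked framed submanifolds, and the known classification of the elements of $\pi_{2n-1}(\bigvee S^n)$.

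Grbić and Vučić [GV] developed a homotopy-theoretic method which, as they note, also recovers Theorem A. It uses the Hilton–Milnor theorem, Hopf–Hilton invariants and the associated distributive laws.

The proof of Theorem B in [DW2] uses Theorem A, surgery on the fundamental group, and Freedman's realization of unimodular forms. These are the simplest published proofs I know.

### What is new

The contribution is the proof in §2. Its main step is to attach a cell to each coordinate sphere so that each coordinate of a given map extends automatically. The fundamental class in the product of the resulting complexes then determines the whole obstruction.

We never compute $\pi_{2n-1}(W)$, and we need no information about $\pi_{2n-1}(S^n)$. The tools are cellular approximation and the relative Hurewicz theorem, together with $\mathbb{CP}^\infty=K(\mathbb Z,2)$ for Theorem B. The argument also gives a criterion for an arbitrary source manifold in every even dimension $2n\ge4$ (Proposition C).

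Several ingredients are classical. The extension criterion (3) is standard and also underlies [DW2] and [GV]. The use of $(\mathbb{CP}^\infty)^l$ is adapted from the homotopy classification of simply connected 4-manifolds in [MH, Chapter V]. For wedges of spheres, formulas (4) and (5) belong to the Whitehead–Hilton calculus [Hi, Wa]. All of them are proved below.

Theorem 1 of [DW2] ends with a further assertion: that the homotopy classes of maps realizing $P$ correspond bijectively to $\pi_{2n}(L)$. This assertion is false. Section 3 gives a counterexample and proves the correct statement. It is not needed for Theorems A and B.

## 2. The proof

### 2.1. Homology determines the attaching map

Let $M$ be any $2n$-manifold. Write $M=M_0\cup_ge^{2n}$, where $M_0$ is the complement of an open coordinate ball and the cell is oriented by $[M]$. In the setting of Theorem A, use the given presentation and take $M_0=V$. Restriction identifies $H^n(M)$ with $H^n(M_0)$. All targets will be simply connected, so base points may be ignored.

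Let $K$ be a CW complex whose $(2n-1)$-skeleton is the wedge $W$. Up to homotopy $M_0$ has dimension less than $2n$, so every map $M_0\to K$ deforms into $W$ by cellular approximation. (For manifolds without a triangulation, see §2.5.)

The space $W$ is simply connected and the pair $(K,W)$ is $(2n-1)$-connected. The relative Hurewicz theorem [Ha, §4.2] therefore says that $\pi_{2n}(K,W)\to H_{2n}(K,W)$ is an isomorphism. This defines a homomorphism
$$\partial_K:\ H_{2n}(K)\longrightarrow H_{2n}(K,W)\cong\pi_{2n}(K,W)\longrightarrow\pi_{2n-1}(W),$$
which sends each $2n$-cell to its attaching map.

Let $F:(M,M_0)\to(K,W)$ be a map. Its restriction to the top cell is an element of $\pi_{2n}(K,W)$ with Hurewicz image $F_*[M]$ and boundary $Fg$. Hence
$$Fg=\partial_K F_*[M]. \tag{2}$$

In particular,
$$\varphi:M_0\to W\text{ extends to a map }M\to L\text{ of degree }k\iff\varphi g=kh. \tag{3}$$
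The forward implication is (2) with $K=L$. Conversely, $k$ times the top cell of $L$, taken in $\pi_{2n}(L,W)$, has boundary $kh$. If $\varphi g=kh$, this element has a representative whose boundary map is exactly $\varphi g$. Use that representative on the top cell of $M$.

### 2.2. Proof of Theorem B

Necessity is the naturality of cup products.

For sufficiency, take $K=(\mathbb{CP}^\infty)^l$. Its 3-skeleton is $W$, and its cohomology ring is $\mathbb Z[y_1,\dots,y_l]$. Choose $F:(M,M_0)\to(K,W)$ with $F^*y_r=\psi\beta_r$. Since $\pi_3(K)=0$, the inclusion of $W$ extends to a map $G:L\to K$, and $G^*y_r=\beta_r$.

The group $H_4(K)$ is free, and the products $y_ry_s$ span its dual. So the hypothesis says exactly that $F_*[M]=kG_*[L]$. Applying (2) to $F$ and to $G$ gives $Fg=kh$. By (3), $F|M_0$ extends to a map $M\to L$ of degree $k$, and this map induces $\psi$.

For the last assertion, the inclusion of an orthogonal summand gives a solution of $P^TAP=B$. Conversely, a solution $P$ is an isometric embedding. Since $B$ is unimodular, $PB^{-1}P^TA$ is an integral orthogonal projection onto the image of $P$, so that image is an orthogonal summand. ∎

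### 2.3. The product construction

We return to arbitrary $n$. A map $x:M_0\to S^n$ *represents* the pullback of the generator of $H^n(S^n)$, a class in $H^n(M)$. Write $x\cdot x'$ for the product of the classes represented by $x$ and $x'$.

Any maps $x_1,\dots,x_l:M_0\to S^n$ are, up to homotopy, the coordinates $\rho_r\varphi$ of a map $\varphi:M_0\to W$. This is because $W$ is the $(2n-1)$-skeleton of $(S^n)^l$.

**Lemma.** *Let $W$ be any finite wedge of $n$-spheres. If $\varphi:M_0\to W$ has coordinates $x_r=\rho_r\varphi$, then*
$$\varphi g=\sum_r\iota_r\,x_rg+\sum_{r<s}(x_r\cdot x_s)\,[\iota_r,\iota_s]. \tag{4}$$

*Proof.* Put $C_r=S^n\cup_{x_rg}e^{2n}$. Then $x_r$ extends to a map $M\to C_r$ by the identity on the top cell. Together these extensions give a map
$$F:M\longrightarrow K=C_1\times\dots\times C_l$$
extending $\varphi$. The $(2n-1)$-skeleton of $K$ is $W$. Its $2n$-cells are:

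- the top cells $e_r$ of the $C_r$, attached by $\iota_rx_rg$;
- the products $e_{rs}$ of two $n$-cells, for $r<s$, attached by $[\iota_r,\iota_s]$.

Projection to $C_r$ shows that $e_r$ has coefficient $1$ in $F_*[M]$. Let $y_r\in H^n(K)$ be the generator coming from $C_r$. For $r<s$, the class $y_ry_s$ takes the value $1$ on $e_{rs}$ and $0$ on the other $2n$-cells. So $e_{rs}$ has coefficient $x_r\cdot x_s$. Thus
$$F_*[M]=\sum_re_r+\sum_{r<s}(x_r\cdot x_s)\,e_{rs},$$
and (2) gives (4). ∎

**Proposition C.** *Let $M$ be any $2n$-manifold and let $\xi_1,\dots,\xi_l\in H^n(M)$. There is a map $f:M\to L$ of degree $k$ with $f^*\beta_r=\xi_r$ for all $r$ if and only if*

*(i) $\xi_r\cdot\xi_s=kb_{rs}$ for all $r,s$, and*

*(ii) each $\xi_r$ is represented by a map $x_r:M_0\to S^n$ with $x_rg=ku_r$.*

*Proof.* Given $f$, condition (i) is the naturality of cup products. Deform $f$ so that it restricts to a map $\varphi:M_0\to W$. Then $\varphi g=kh$ by (3), and composing with $\rho_r$ gives (ii).

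Conversely, choose $\varphi:M_0\to W$ with coordinates homotopic to the $x_r$. Apply the Lemma first to $\varphi$, and then to the manifold $L$ and the identity of $W$:
$$\varphi g=k\Big(\sum_r\iota_ru_r+\sum_{r<s}b_{rs}[\iota_r,\iota_s]\Big)=kh.$$
By (3), $\varphi$ extends to the required map. ∎

### 2.4. Proof of Theorem A

Now $M_0=V$. Each $\xi\in H^n(M)$ is represented by a map $x:V\to S^n$, unique up to homotopy. Put $q(\xi)=xg$. Then $q(0)=0$ and $q(\alpha_v)=t_v$.

Take $\varphi:V\to S^n\vee S^n$ with coordinates representing $\xi$ and $\xi'$. Its composite with the fold map $S^n\vee S^n\to S^n$ represents $\xi+\xi'$. Applying the fold map to (4) therefore gives
$$q(\xi+\xi')=q(\xi)+q(\xi')+(\xi\cdot\xi')\,\omega. \tag{5}$$
In particular, $q((p+1)\alpha_v)-q(p\alpha_v)=t_v+pa_{vv}\omega$ for every $p\in\mathbb Z$. Induction upward and downward from $p=0$ gives
$$q(p\alpha_v)=pt_v+\binom p2a_{vv}\,\omega.$$

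Put $\xi_r=\sum_vp_{vr}\alpha_v$. Adding its terms in order by (5) shows that $q(\xi_r)$ is the right side of (1). So condition (ii) of Proposition C is equation (1). Condition (i) is $P^TAP=kB$. ∎

### 2.5. Two remarks on conventions

**Topological manifolds.** We used the dimension of $M_0$ only to deform maps $M_0\to K$ into $W$. This needs no triangulation. The space $M_0$ has the homotopy type of a CW complex, and the obstructions lie in $H^j(M_0;\pi_j(K,W))$. The coefficients are constant because $W$ and $K$ are simply connected. For $j<2n$ the coefficients vanish. For $j\ge2n$ the cohomology vanishes, since $M_0$ is a connected $2n$-manifold with nonempty boundary.

**Linking numbers.** In [DW2], $a_{vw}$ is defined as the linking number of the preimages $N,N'\subset S^{2n-1}$ under $g$ of distinct regular values in the $v$-th and $w$-th spheres. This agrees with our definition, for the same reason that the two usual definitions of the Hopf invariant agree.

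Indeed, let $N$ and $N'$ bound chains $D$ and $D'$ in general position in the top cell. Counting intersections with $D$, and with the chosen regular value on $V$, gives a cocycle representing $\alpha_v$. Similarly $D'$ gives $\alpha_w$. Hence $\alpha_v\cdot\alpha_w=D\cdot D'=\mathrm{lk}(N,N')$.

Our $\omega$ has Hopf invariant $2$ for even $n$, as in [DW2]. For odd $n$ its sign is immaterial, since $2\omega=0$.

## 3. The number of homotopy classes

In this section $M$ and $L$ are both $(n-1)$-connected. A map $f$ *realizes* $P$ if $f^*\beta_r=\sum_vp_{vr}\alpha_v$ for all $r$.

### 3.1. A counterexample to the count in [DW2]

Take $M=\mathbb{CP}^2=S^2\cup_\eta e^4$, $L=S^2\times S^2$ and $P=0$.

A map $\mathbb{CP}^2\to S^2$ that is zero on $H^2$ factors up to homotopy through the collapse $c:\mathbb{CP}^2\to S^4$. The group $\pi_4(S^2)=\mathbb Z/2$ is generated by $\eta\circ\Sigma\eta$. The composite $\Sigma\eta\circ c$ is null, because these are consecutive maps in a cofibre sequence.

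So exactly one homotopy class realizes $P$, whereas $\pi_4(L)$ has four elements. This agrees with the computation of the cohomotopy sets of 4-manifolds in [KMT]. The parenthetical assertion in [DW2] that $\pi_{2n}(L)$ is finite also fails in general, as $L=S^{2n}$ shows.

### 3.2. The correct count

The group $\pi_{2n}(L)$ counts maps up to homotopies that are fixed on $V$. Homotopies that move $V$ introduce a quotient. This phenomenon is due to Barcus and Barratt [BB]; see [CH] for self-equivalences of 4-manifolds. The quotient can be computed from (2), applied one dimension higher.

**Theorem D.** *Suppose that $f:M\to L$ realizes $P$, and put $f_v=\sum_rp_{vr}\iota_r\in\pi_n(L)$. The homotopy classes of maps realizing $P$ correspond bijectively to the cokernel of the homomorphism*
$$\Delta:\pi_{n+1}(L)^m\to\pi_{2n}(L),\qquad \Delta(z)=\sum_vz_v\circ\Sigma t_v+\sum_{v,w}a_{vw}[f_v,z_w].$$
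*In particular, the count in [DW2] is valid whenever $\Delta=0$.*

*Proof.* We work with based maps.

*Step 1: the obstruction.* Every map realizing $P$ is homotopic to a map $f'$ with $f'|V=f|V$. Such maps are classified, up to homotopy rel $V$, by the difference element $d(f,f')\in\pi_{2n}(L)$, obtained by gluing the two maps on the top cell. Every value occurs, and $d(f,f'')=d(f,f')+d(f',f'')$.

Put
$$Z=(M\times S^1)/(*\times S^1)=Y\cup_\theta e^{2n+1},$$
where $Y$ is the image of $(M\times *)\cup(V\times S^1)$. A self-homotopy of $f|V$ is the same as an extension $H:Y\to L$ of $f$.

The obstruction to extending this self-homotopy to a homotopy from $f$ to itself is $H\theta$. Replacing $f$ by $f'$ at one end changes the obstruction by $\pm d(f,f')$. It therefore suffices to show that the elements $H\theta$ form exactly the subgroup $\operatorname{im}\Delta$, which depends only on $P$.

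*Step 2: the possible maps $H$.* The complex $K=M\times\Sigma M$ has $2n$-skeleton $U=M\vee\Sigma V$. Define
$$J:Z\to K,\qquad J(x,s)=(x,\,x\wedge s),$$
and make $J$ cellular rel $M$.

Its restriction $Y\to U$ is the identity on $M$. It is also an isomorphism on $H_{n+1}$, as projection to $\Sigma M$ shows. It is thus a homology isomorphism between simply connected complexes, and hence a homotopy equivalence rel $M$ [Ha, Corollary 4.33 and Proposition 0.19]. So, up to homotopy rel $M$, the maps $H$ are exactly the composites $(f\vee z)J$ with $z=(z_v):\Sigma V\to L$.

*Step 3: computing $H\theta$.* The $(2n+1)$-cells of $K$ are $\Sigma e^{2n}$ and the top cells of the products $S^n_v\times\Sigma S^n_w$. Projection to $\Sigma M$ shows that the first has coefficient $\pm1$ in $J_*[Z]$. Evaluating $\alpha_v\times\Sigma\alpha_w$ shows that the others have coefficients $\pm a_{vw}$, with a sign independent of $v$ and $w$. The argument for (2), applied to the pair $(K,U)$, now gives
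$$J\theta=\pm\Sigma g\pm\sum_{v,w}a_{vw}[\iota_v,\Sigma\iota_w].$$
Suspension kills Whitehead products, so (4) gives $\Sigma g=\sum_v\Sigma\iota_v\circ\Sigma t_v$. Hence
$$H\theta=\pm\sum_vz_v\circ\Sigma t_v\pm\sum_{v,w}a_{vw}[f_v,z_w].$$

Both sums are additive in $z$. The first has order at most two. For $n=2$ this is because $\Sigma t_v\in\pi_4(S^3)=\mathbb Z/2$. For $n\ge3$ it is because $\pi_{n+1}(L)=\pi_{n+1}(W)=(\mathbb Z/2)^l$. Thus $H\theta=\pm\Delta(z)$ with a fixed sign, as required. ∎

The correction also matters in nonzero degree. Take
$$M=\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2,\qquad L=S^2\times S^2,\qquad P=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
By Theorem B, $P$ is realized by a map of degree $2$. Whitehead products in $\pi_4(L)$ vanish, because suspension is injective on $\pi_4(S^2)$. Since $t_v=\pm\eta$, the map $\Delta$ is onto. So again there is one homotopy class rather than four.
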